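# Finitely many points obstruct single generation of the standard aisle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaduri, De Deyn, Hrbek, Lank and Manali-Rahul proved that the standard aisle of a proper tame Deligne–Mumford stack of positive dimension over a field is not generated by one compact object. We give a short direct proof: any candidate generator misses the ideal sheaf of some finite set of closed points. The proof applies to every proper algebraic stack of positive dimension.

## 1. Introduction

We use the conventions of the Stacks Project [St]. For an algebraic stack $X$, let $D^{\le0}_{\rm qc}(X)\subseteq D_{\rm qc}(X)$ be the aisle of the standard $t$-structure, whose heart is $\operatorname{Qcoh}(X)$.

For a compact object $P$, let $\langle P\rangle$ be the smallest strictly full subcategory that contains $P$ and is closed under coproducts, extensions and the shift $[1]$. This subcategory is an aisle [AJS, Theorem A.1], so it is the smallest cocomplete aisle containing $P$. The standard aisle is *singly compactly generated* if it equals $\langle P\rangle$ for some compact $P$.

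**Theorem.** *Let $X$ be an algebraic stack of positive Krull dimension that is proper over a field $k$. Then $D^{\le0}_{\rm qc}(X)$ is not singly compactly generated.*

### Previous results

For tame Deligne–Mumford stacks, this is the main theorem of Bhaduri, De Deyn, Hrbek, Lank and Manali-Rahul [BDHLM, Theorem 3.8]. Theirs is the only earlier proof we know in that generality. It has five stages.

1. Identify $D_{\rm qc}(X)$ with $D(\operatorname{Qcoh}X)$, by a theorem of Hall, Neeman and Rydh.
2. Use the theory of locally Noetherian Grothendieck categories to show that $H^0$ of a compact generator of the aisle is a weak generator of $\operatorname{coh}X$.
3. Deduce from Hom-finiteness that $\operatorname{coh}X$ is a length category, adapting a lemma of Paquette [Pa, Lemma 2.4].
4. Descend this property to the coarse moduli space, using the Keel–Mori theorem and tameness.
5. Show that an algebraic space with this property is an Artinian scheme.

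They also give a proof for smooth complex projective curves using Harder–Narasimhan filtrations [BDHLM, Theorem A.1], and note a variant for stacks with a separated good moduli space [BDHLM, Remark 3.9].

A later preprint of Rossanigo [Ro, Theorem 1.1] states that a quasi-compact quasi-separated scheme with an ample family of line bundles has singly compactly generated standard aisle exactly when it is quasi-affine. Its argument goes through the work of Deshmukh, Hogadi and Mathur on the 1-resolution property [DHM]. That statement does not cover stacks, algebraic spaces or general proper schemes, and we do not rely on it.

### What is new

We keep two ideas from [BDHLM]: passing from $P$ to $H^0(P)$, and using finite-dimensionality to stop a decreasing family of Hom spaces. The second goes back to [Pa].

The new point is to apply these ideas directly to the ideal sheaves of finite sets of points. The geometric content then becomes an observation from linear algebra: *a finite-dimensional space of sections that is detected by all closed points is detected by finitely many of them.*

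This removes the comparison of derived categories, the theory of locally Noetherian and length categories, the coarse moduli space, and the separate case of algebraic spaces. It exhibits a sheaf that $P$ fails to generate. It also removes the hypotheses "tame" and "Deligne–Mumford".

## 2. The proof

Let $X$ be as in the Theorem. We use three standard facts.

**(a)** On a Noetherian algebraic stack, compact objects of $D_{\rm qc}$ are perfect [HR, Lemma 4.4]. In particular, their cohomology sheaves are coherent.

**(b)** For coherent sheaves $F,G$ on $X$, the $k$-vector space $\operatorname{Hom}(F,G)$ is finite-dimensional. This is the degree zero case of the finiteness of coherent cohomology on proper stacks [Fa], and [BDHLM] also take it as known. The appendix gives an elementary proof.

**(c)** Closed points are dense in $|X|$. Indeed, by the Nullstellensatz on a smooth chart, every nonempty open substack receives a map from $\operatorname{Spec}k'$ for some finite extension $k'/k$. Since $X$ is separated over $k$, the map $\operatorname{Spec}k'\to X$ is proper, so its image is a closed point.

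Let $\mathcal O_{\rm red}$ be the quotient of $\mathcal O_X$ by its nilradical. For a finite set $S$ of closed points, let $I_S\subseteq\mathcal O_{\rm red}$ be the coherent ideal of functions vanishing on $S$.

**Step 1.** *For every coherent sheaf $F$ on $X$, there is a coherent sheaf $E\ne0$ with $\operatorname{Hom}(F,E)=0$.*

The spaces $\operatorname{Hom}(F,I_S)$ are finite-dimensional by (b). Choose $S$ so that the dimension is minimal, and put $E=I_S$. Since $X$ has positive dimension, $S\neq|X|$, so $E\ne0$.

For every closed point $x$, minimality forces the inclusion
$$\operatorname{Hom}(F,I_{S\cup\{x\}})\subseteq\operatorname{Hom}(F,I_S)$$
to be an equality. Hence the image of any map $F\to I_S$ is a coherent ideal of $\mathcal O_{\rm red}$ that vanishes at every closed point. By (c) it vanishes at every point, and since $\mathcal O_{\rm red}$ is reduced, it is zero. Thus $\operatorname{Hom}(F,E)=0$.

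**Step 2.** *For every compact $P\in D^{\le0}_{\rm qc}(X)$, we have $\langle P\rangle\ne D^{\le0}_{\rm qc}(X)$.*

By (a) and Step 1, there is a sheaf $E\neq0$ with
$$\operatorname{Hom}(P,E)=\operatorname{Hom}(H^0(P),E)=0.$$
The class
$$\{A\in D^{\le0}_{\rm qc}(X):\operatorname{Hom}(A,E)=0\}$$
contains $P$ and is closed under coproducts and extensions. It is also closed under $[1]$, because it contains all of $D^{\le-1}_{\rm qc}(X)$. So it contains $\langle P\rangle$. It does not contain $E$, although $E\in D^{\le0}_{\rm qc}(X)$. This proves the Theorem. ∎

For $X=\mathbb P^1_k$ we have $I_S\cong\mathcal O(-\deg S)$, and Step 1 is the familiar vanishing of $\operatorname{Hom}(F,\mathcal O(-d))$ for large $d$.

## 3. The relative version

The same two steps give the nonexistence statement of [BDHLM, Proposition 3.11] and extend it from algebraic spaces to stacks.

**Corollary.** *Let $Y$ be an algebraic stack that is proper over a Noetherian algebraic space $B$. If some fibre $X=Y\times_B\operatorname{Spec}k$ has positive Krull dimension, then $D^{\le0}_{\rm qc}(Y)$ is not singly compactly generated.*

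*Proof.* A morphism from the spectrum of a field to a quasi-separated algebraic space is affine [St, Tag 09TF]. Hence the projection $g\colon X\to Y$ is affine.

Let $P\in D^{\le0}_{\rm qc}(Y)$ be compact. By (a) and Step 1, there is a coherent sheaf $E\ne0$ on $X$ with
$$0=\operatorname{Hom}(g^*H^0(P),E)=\operatorname{Hom}(H^0(P),g_*E).$$
Since $g$ is affine, $g_*E$ is quasi-coherent and nonzero. As in Step 2, it does not lie in $\langle P\rangle$. ∎

## Appendix. An elementary proof of (b)

Fact (b) is standard. We include a proof only to show that it needs no higher cohomology, Chow's lemma or coarse spaces. The argument is a dévissage to the classical proof that functions on a complete variety are constant, and we claim no novelty for it.

The sheaf $\mathcal Hom(F,G)$ is coherent, so it suffices to show that $\Gamma(X,M)$ is finite-dimensional for every coherent $M$. Coherent subsheaves of a coherent sheaf satisfy the ascending chain condition, as one checks on a smooth affine cover. By Noetherian induction, we may therefore assume that $\Gamma(X,M/N)$ is finite-dimensional for every nonzero coherent $N\subseteq M$. We may also assume $\Gamma(X,M)\ne0$.

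Among the nonzero global sections of $M$, choose $s$ with maximal annihilator $\operatorname{Ann}(s)\subseteq\mathcal O_X$. Then $\mathcal O_Xs\cong\mathcal O_Z$ for a nonempty closed substack $Z$. Put $R=\Gamma(Z,\mathcal O_Z)$. By the exact sequence
$$0\to R\to\Gamma(X,M)\to\Gamma(X,M/\mathcal O_Xs),$$
it suffices to show that $R$ is finite-dimensional.

*The ring $R$ is a domain.* If $0\ne a\in R$, then $as\ne0$, so $\operatorname{Ann}(as)=\operatorname{Ann}(s)$ by maximality. This says that multiplication by $a$ is injective on $\mathcal O_Z$.

*Every $a\in R$ is algebraic over $k$.* Since $Z$ is proper, the image of $a\colon Z\to\mathbb A^1_k\subset\mathbb P^1_k$ is closed in $\mathbb P^1_k$. It misses $\infty$, so it is a finite set of closed points. Hence $p(a)$ vanishes at every point of $Z$ for some nonzero $p\in k[t]$. As $Z$ is quasi-compact, $p(a)$ is nilpotent, and therefore zero.

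It follows that $R$ is a field. Any point $\operatorname{Spec}k'\to Z$ with $k'/k$ finite then embeds $R$ in $k'$, so $R$ is finite-dimensional. ∎
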